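\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,lmodern,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\ext}{ext}

\title{The threshold bias of factor games in graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
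\maketitle

\begin{abstract}
Let $H$ be a fixed $r$-uniform hypergraph that contains a cycle. Maker and Breaker take turns claiming edges of the complete $r$-uniform hypergraph on $n$ vertices, Maker one at a time and Breaker $b$ at a time. Maker wins if her edges contain an $H$-factor. We define an explicit exponent $\theta(H)$ and show that the threshold bias is of order $n^{\theta(H)}$ whenever $H$ satisfies a strictness condition. The condition holds for complete hypergraphs, for graph cycles and for almost all $r$-uniform hypergraphs. For every $H$ the threshold bias lies between $cn^{\theta(H)}$ and $n^{\theta(H)}\log^C n$, and we give an example in which a power of $\log n$ does occur. This extends the theorem of Liebenau and Nenadov on clique factors in graphs.
\end{abstract}

\section{Introduction}

We study biased positional games in which one player tries to cover all vertices by disjoint copies of a fixed graph or hypergraph. The theory of biased games began with Chv\'atal and Erd\H{o}s~\cite{CE}, and the books~\cite{BeckBook,HKSS} give an account of it.

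A \emph{Maker--Breaker game} is given by a finite board and a family of winning subsets. In each round of the \emph{$b$-biased} game, Maker takes one free element and then Breaker takes at most $b$. Maker wins if she ends up owning a winning set. A larger bias never hurts Breaker, so one defines the \emph{threshold bias} $b^*$ as the largest $b$ for which Maker has a winning strategy.

Our board is the edge set of $K_n^{(r)}$, the complete $r$-uniform hypergraph ($r$-graph) on $[n]$, where $r\ge2$. If Maker needs only one copy of a fixed $r$-graph $H$, the order of $b^*$ is known. Bednarska and \L uczak~\cite{BL} for graphs, and Kusch, Ru\'e, Spiegel and Szab\'o~\cite{KRSS} for hypergraphs, showed that it is $n^{1/m_r(H)}$. Here $m_r(H)$ is the maximum of $(|F|-1)/(|V(F)|-r)$ over all sets $F$ of at least two edges of $H$, and $V(F)$ is the union of the edges in $F$.

In the \emph{$H$-factor game} the number $n$ is divisible by $v(H)$, and Maker needs $n/v(H)$ vertex-disjoint copies of $H$. Much less is known about this game. For graphs of maximum degree $\Delta$, Allen, B\"ottcher, Kohayakawa, Naves and Person~\cite{ABKNP} proved $b^*=\Omega((n/\log n)^{1/\Delta})$. Liebenau and Nenadov~\cite{LN} proved that $b^*$ is of order $n^{2/(s+2)}$ for the graph $K_s$ with $s\ge4$. Their key observation is that Breaker does best by keeping a single vertex out of every clique, through a game on a board that grows during play. Some spanning games on hypergraphs were studied by Bennett, Frieze and Pegden~\cite{BFP}.

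We develop the single-vertex obstruction of~\cite{LN} for an arbitrary $r$-graph $H$ that contains a cycle. By this we mean a Berge cycle of length at least two or, equivalently, a set $F$ of at least two edges with $|V(F)|\le(r-1)|F|$.

\begin{definition}\label{def:theta}
Fix a vertex $x$ of $H$ and a real $\theta\ge0$. For $F\se E(H)$ put
\[
\phi(F)=|V(F)\sm\{x\}|-\theta|F|.
\]
An edge $e\in F$ is \emph{critical in $F$} if $\phi(F')\ge\phi(F)$ whenever $e\in F'\se F$. It is \emph{strictly critical} if, in addition, equality holds for at most one proper subset $F'$. Let $\theta(H,x)$ be the smallest $\theta$ for which some $F$ has two critical edges, and let
\[
\theta(H)=\max_{x\in V(H)}\theta(H,x).
\]
We call $H$ \emph{strict} if, for $\theta=\theta(H)$ and every $x$, some $F$ has two strictly critical edges.
\end{definition}

A critical edge becomes strictly critical when $\theta$ is increased. Thus strictness concerns only the vertices $x$ that attain the maximum.

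\begin{theorem}\label{thm:main}
For every $r\ge2$ and every $r$-graph $H$ that contains a cycle there are $c,C>0$ such that the following holds in the $b$-biased $H$-factor game, for all large $n$ divisible by $v(H)$.
\begin{enumerate}[label=(\roman*)]
\item If $b\le cn^{\theta(H)}$ then Maker has a winning strategy.
\item If $H$ is strict and $b\ge Cn^{\theta(H)}$ then Breaker has a winning strategy.
\item If $b\ge n^{\theta(H)}\log^Cn$ then Breaker has a winning strategy, whether or not $H$ is strict.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:examples}
The threshold bias of the $H$-factor game is $\Theta(n^\theta)$ in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $H=K_s^{(r)}$, with $\theta=(s-r-1)/\big(\binom sr-r-1\big)$ if $s\ge r+2$, and $\theta=1/r$ if $s=r+1$.
\item $H$ is the graph $K_{s,t}$ with $s,t\ge3$, and $\theta=(s+t-3)/(st-2)$.
\item $H$ is the graph $C_\ell$, and $\theta=1-1/\lceil\ell/2\rceil$.
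\item $H$ is any one of a $1-o_h(1)$ proportion of all $r$-graphs on $h$ labelled vertices, and $\theta=(h-r-1)/(e(H)-1)$.
\end{enumerate}
\end{corollary}

For $r=2$ and $s\ge4$, part (a) is the theorem of~\cite{LN}. For cycle factors, the bound from~\cite{ABKNP} is $\sqrt{n/\log n}$ regardless of $\ell$.

The threshold bias for building a single copy of $H$ is always a power of $n$, up to a constant factor. This fails for factors, so the logarithm in Theorem~\ref{thm:main}~(iii) cannot be removed.

\begin{theorem}\label{thm:log}
There is a $5$-graph $H$ with $11$ vertices and $6$ edges such that $\theta(H)=1$, while the $H$-factor game has $b^*\ge n\sqrt{\log n}$ for all large $n$ divisible by $11$.
\end{theorem}

We do not determine the exact order of $b^*$ when $H$ is not strict. Our Breaker always attacks a single vertex, which suggests the following.

\begin{question}
Let $H$ contain a cycle. Is $b^*$ always of the same order as the threshold bias of the game in which Maker only has to put one prescribed vertex into a copy of $H$?
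\end{question}

\medskip\noindent
{\bf Structure of the paper.}\\
Section~\ref{sec:intuition} explains the exponent, establishes its basic properties and derives Corollary~\ref{cor:examples}. Section~\ref{sec:prelim} collects notation and tools. Maker's side, that is, Theorem~\ref{thm:main}~(i) and Theorem~\ref{thm:log}, is proved in Section~\ref{sec:maker}. Breaker's side is proved in Section~\ref{sec:breaker}.

\section{Probabilistic intuition at a single vertex}\label{sec:intuition}

If both players moved at random, Maker would receive a random hypergraph of density about $p=1/b$. The thresholds for factors in this model are the subject of the work of Johansson, Kahn and Vu~\cite{JKV}. In Picker--Chooser games the random threshold always gives a lower bound on the threshold bias, as Nenadov~\cite{Nen} recently showed. In Maker--Breaker games Maker can only hope to own \emph{most} of a random hypergraph, and what matters is the sense in which this is true.

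Bednarska and \L uczak~\cite{BL} showed that she can own most of the edges. Ferber, Krivelevich and Naves~\cite{FKN} obtained most edges at every vertex, and Allen et al.~\cite{ABKNP} obtained most edges inside every neighbourhood. Barkey et al.~\cite{Barkey} secured many short paths between all pairs of vertices. In this way they showed that the diameter-$\ell$ game, $\ell\ge3$, has the exponent that appears in Corollary~\ref{cor:examples}~(c). We shall need most copies of $H$ at every vertex.

Here is a heuristic for when this is possible. Let $p=n^{-\theta}$ and fix a vertex $v$ to play the role of $x$. The expected number of copies of $F$ at $v$ is about $n^{\phi(F)}$. If $e$ is critical in $F$, then a new edge in the role of $e$ is expected to lie in only $O(1)$ copies of $F$. Breaker can afford to destroy these unless they are already complete. So Maker must claim a critical edge last, which is impossible if there are two. For smaller $\theta$, the next lemma provides a consistent order in which to claim the edges.

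Call a set an \emph{$e$-minimiser} if it minimises $\phi$ among all subsets of $E(H)$ containing $e$. We use throughout that $\phi$ is submodular: $\phi(F\cup F')+\phi(F\cap F')\le\phi(F)+\phi(F')$. Closures defined by functions of this kind go back to Shelah and Spencer~\cite{SS}. We write $F-e$ and $F+e$ for deleting and adding one element.

\begin{lemma}\label{lem:closure}
Fix $x$, and let $\theta=\theta(H,x)$ and $\delta=\min\{1,r-1-\theta\}$.
\begin{enumerate}[label=(\alph*)]
\item We have $\theta,\delta>0$. Every non-empty $F\se E(H)$ satisfies $|V(F)|-\theta|F|\ge1+\delta$, and hence $\phi(F)\ge\delta$.
\item Every edge $e$ has a smallest $e$-minimiser $\cl(e)$. If $g\in\cl(e)-e$ then $\cl(g)\se\cl(e)-e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two edges $e,f$ that are critical in the same set at $\theta=0$ satisfy $e\se f+x$ and $f\se e+x$, so they are equal. Hence $\theta>0$. Let $F_0$ attain the maximum in the definition of $m_r(H)$. At the parameter $1/m_r(H)$, the set $F_0$ minimises $|V(F)|-|F|/m_r(H)$ over non-empty $F$. All its edges are then critical in $F_0$, whether or not $x\in V(F_0)$. So $\theta\le1/m_r(H)$, which gives $|V(F)|-\theta|F|\ge r-\theta$ for non-empty $F$. Since $H$ contains a cycle, $1/m_r(H)<r-1$.

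(b) By submodularity the $e$-minimisers are closed under intersection, so $\cl(e)$ exists. If $g\in\cl(e)$ then $\phi(\cl(g)\cup\cl(e))\ge\phi(\cl(e))$. Hence $\phi(\cl(g)\cap\cl(e))\le\phi(\cl(g))$, and so $\cl(g)\se\cl(e)$. Suppose that $g\ne e$ and also $e\in\cl(g)$. Then $\cl(g)=\cl(e)$, and every proper subset of this set that contains $e$ or $g$ has strictly larger $\phi$. These inequalities survive a small decrease of $\theta$, contrary to the definition of $\theta(H,x)$.
\end{proof}

The converse is convenient for computing the exponent.

\begin{lemma}\label{lem:criterion}
Fix $x$ and $\theta$. Suppose that each edge $e$ has an $e$-minimiser $M_e$, and that no two distinct edges satisfy both $e\in M_f$ and $f\in M_e$. Then $\theta(H,x)\ge\theta$.
\end{lemma}

\begin{proof}
Suppose that $e\ne f$ are critical in $F$ at a smaller parameter, and say $f\notin M_e$. Then $F\cap M_e$ is a proper subset of $F$ containing $e$, so $\phi(F\cap M_e)>\phi(F)$ at $\theta$. Submodularity gives $\phi(F\cup M_e)<\phi(M_e)$, a contradiction.
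\end{proof}

For an edge $e\not\ni x$, let $d_x(e)$ be the number of edges other than $e$ inside $e+x$. Let $e(U)$ denote the number of edges inside a vertex set $U$.

\begin{lemma}\label{lem:class}
Let $H$ have at least $r+2$ vertices, none of them isolated. Suppose that for every $x$ the minimum of $d_x(e)$ equals $j$ and is attained at least twice. Suppose also that, among sets with $|U|\ge r+2$, the ratio
\[
\rho(U)=\frac{e(U)-j-1}{|U|-r-1}
\]
is maximised only by $U=V(H)$, and that $\rho(V(H))\ge r$. Then $H$ is strict and $\theta(H)=1/\rho(V(H))$.
\end{lemma}

\begin{proof}
Fix $x$ and put $\theta=1/\rho(V(H))\le1/r$. Let $F$ be non-empty and $U=V(F)+x$. If $|U|\ge r+2$ then $\phi(F)\ge r-(j+1)\theta$, with equality exactly for $F=E(H)$. If $|U|=r+1$ then $\phi(F)=r-\theta|F|$. So for $e\not\ni x$, the set $M_e$ of all edges inside $e+x$ is an $e$-minimiser. For $e\ni x$ the set $M_e=\{e\}$ is an $e$-minimiser, because $r-1-\theta\le r-(r+1)\theta$. Lemma~\ref{lem:criterion} gives $\theta(H,x)\ge\theta$. Finally, each edge with $d_x(e)=j$ is critical in $E(H)$, and $M_e$ is the only proper subset giving equality.
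\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
By Theorem~\ref{thm:main} it suffices to show that $H$ is strict and has the stated exponent.

(a) For $s\ge r+2$ apply Lemma~\ref{lem:class} with $j=r$. By convexity, $\rho(U)$ is strictly increasing in $|U|$, and it is at least $\binom{r+1}2$. For $s=r+1$ and $\theta=1/r$, the minimum of $\phi$ over non-empty sets is attained exactly by $E(H)$ and by the single edges containing $x$. These edges are therefore strictly critical in $E(H)$, and Lemma~\ref{lem:criterion} applies.

(b) Apply Lemma~\ref{lem:class} with $j=1$. If $U$ has $i$ and $i'$ vertices in the two classes, then $\rho(U)=2+(i-2)(i'-2)/(i+i'-3)$. This is at most $2$ unless $i,i'\ge3$, where it is strictly increasing in both variables.

(c) Let $k=\lceil\ell/2\rceil$ and $\theta=1-1/k$. For a proper subset $F$, the value $\phi(F)$ is $|F|/k$ plus the number of components of $F$ that miss $x$. The whole cycle has $\phi=\lfloor\ell/2\rfloor/k\le1$. Consider the two paths of length $\lfloor\ell/2\rfloor$ starting at $x$. For an edge $e$ on one of them, the initial segment ending with $e$ is an $e$-minimiser, and no other proper subset is. At most one edge lies on neither path, so Lemma~\ref{lem:criterion} applies. The last edges of the two paths are strictly critical in $E(H)$.

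(d) Choose $H$ uniformly at random and let $h\to\infty$. We check Lemma~\ref{lem:class} with $j=0$. Given $x$, each of $\lfloor(h-1)/r\rfloor$ disjoint $r$-sets avoiding $x$ is independently an edge with $d_x=0$ with probability $2^{-r-1}$. So with high probability every $x$ has two such edges, no vertex is isolated, and $\rho(V(H))=(\frac12+o(1))h^{r-1}/r!$. For $|U|\le h/3$, the trivial bound $e(U)\le\binom{|U|}r$ gives $\rho(U)\le(\frac13+o(1))h^{r-1}/r!$. By Chernoff's inequality and a union bound, with high probability every $U$ with $h/3<|U|=u<h$ satisfies
\[
\frac{e(H)-e(U)}{h-u}=\Big(\frac12+o(1)\Big)\frac{\binom hr-\binom ur}{h-u}\ge\Big(\frac23-o(1)\Big)\frac{h^{r-1}}{r!}>\rho(V(H)).
\]
This implies $\rho(U)<\rho(V(H))$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

From now on $H$ has $h$ vertices and $m$ edges, and $n$ is large. Logarithms are natural, and $\Lambda=\lceil\log^2n\rceil$. An event holds \emph{a.a.s.} if its probability tends to $1$ as $n\to\infty$.

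Given $x$ and $\theta$, we put $p=n^{-\theta}$ and $\mu(F)=n^{\phi(F)}$. Let $\Emb_v(F)$ be the set of injections $\iota\colon V(F)+x\to[n]$ with $\iota(x)=v$. We write $\iota\supseteq Q$ if $\iota$ extends the map $Q$.

These games are finite and have perfect information. So Maker has a winning strategy as soon as, against every fixed strategy of Breaker, some randomised strategy of hers wins with positive probability. Breaker can follow several strategies at once by dividing his bias between them, each strategy ignoring the edges claimed by the others.

\subsection{Properties of random hypergraphs}

Let $\Gamma$ contain each edge $z$ of $K_n^{(r)}$ independently with probability $p$, and let $\xi_z$ be the indicator of $z\in\Gamma$. We use two standard inequalities from~\cite[Chapter~2]{JLR}. By Chernoff's inequality, a sum of independent indicators with mean at most $a$ exceeds $2a$ with probability at most $\exp(-a/3)$. By Janson's inequality, if $X$ counts the indices $i$ with $A_i\se\Gamma$, then
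\begin{equation}\label{eq:janson}
\Pr[X\le\E X/2]\le\exp\Big(-\frac{(\E X)^2}{8\bar\Delta}\Big),\qquad
\bar\Delta=\sum_{(i,j)\colon A_i\cap A_j\neq\emptyset}\Pr[A_i\cup A_j\se\Gamma].
\end{equation}

A polynomial in the variables $\xi_z$ is \emph{positive} if its coefficients are non-negative. We evaluate it at an edge set by substituting the indicator vector of that set. The next lemma is the weighted form of Beck's criterion~\cite{Beck}; compare~\cite[Lemma~5]{BL}.

\begin{lemma}\label{lem:beck}
Let $P$ be a positive polynomial. With bias $\lceil1/p\rceil$, Breaker can ensure that Maker's edge set $M$ always satisfies $P(M)\le\E P(\Gamma)/p$.
\end{lemma}

\begin{proof}
Write $P=\sum_Ac_A\prod_{z\in A}\xi_z$. Let the potential be the sum of $c_Ap^{|A\sm M|}$ over all $A$ with no edge of Breaker. It is at least $P(M)$. The weight of a free edge is the part of the sum coming from sets that contain it. Breaker repeatedly claims a free edge of maximum weight. If the maximum weight after his turn is $d$, then he has lowered the potential by at least $d/p$, and Maker's next move raises it by at most $d/p$. Her first move multiplies it by at most $1/p$.
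\end{proof}

For a positive polynomial $Y$ of degree $d$, let $\E^*Y$ be the maximum of $\E[Y\mid S\se\Gamma]$ over all edge sets $S$ with $|S|\le d\Lambda$. The following is a simple upper tail bound in the spirit of Kim and Vu~\cite{KV}.

\begin{lemma}\label{lem:moment}
Consider a family of $n^{O(1)}$ positive polynomials $Y$ of bounded degree. A.a.s.\ all of them satisfy $Y(\Gamma)\le2\E^*Y$. Moreover, with bias $\lceil1/p\rceil$ Breaker can ensure that all of them satisfy $Y(M)\le2\E^*Y$.
\end{lemma}

\begin{proof}
Expanding $Y^{j-1}$ into monomials shows that $\E Y^j\le\E Y^{j-1}\cdot\E^*Y$ for $j\le\Lambda$. Thus $P=\sum_Y(Y/\E^*Y)^\Lambda$ has expectation $n^{O(1)}$, whereas $2^\Lambda$ is superpolynomial. Apply Markov's inequality and Lemma~\ref{lem:beck} to $P$.
\end{proof}

Put $\omega(z)=p+\xi_z$ and $\omega(\iota,F)=\prod_{g\in F}\omega(\iota(g))$. For $F\se D\se E(H)$ and $Q\in\Emb_v(F)$, put
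\[
\ext_D(Q)=\sum_{\iota\in\Emb_v(D),\ \iota\supseteq Q}\omega(\iota,D\sm F).
\]

\begin{lemma}\label{lem:counts}
Let $\theta=\theta(H,x)$. There is $K=K(H)$ such that a.a.s.\ the following hold for all $v\in[n]$, all edges $z$ of $K_n^{(r)}$ and all $g\in F\se D\se E(H)$:
\begin{align}
\sum_{\iota\in\Emb_v(D)}\omega(\iota,D)&\le K\mu(D),\label{E1}\\
\sum_{\iota\in\Emb_v(D),\ \iota(g)=z}\omega(\iota,D-g)&\le n^{-\delta/2}\mu(D),\label{E2}\\
\sum_{Q\in\Emb_v(F)}\omega(Q,F)\ext_D(Q)^2&\le K\mu(D)^2/\mu(\cl(g)).\label{E3}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:moment} it suffices to bound expectations conditioned on $S\se\Gamma$, where $|S|=O(\Lambda)$. Let $W=V(S)-v$. A product of boundedly many factors $\omega(\cdot)$ has conditional expectation $O(p^j)$, where $j$ is the number of distinct edges involved that lie outside $S$.

For $T\se V(D)-x$, let $D[T]$ be the set of edges of $D$ inside $T+x$, and put $\nu(T)=|T|-\theta|D[T]|$. By Lemma~\ref{lem:closure}, $\nu(T)\ge\delta$ if $T\ne\emptyset$, and $\nu(T)\ge\phi(\cl(g))$ if $g\in D[T]$.

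The embeddings that map exactly the vertices of $T$ into $W$ contribute $O(|W|^{|T|}\mu(D)n^{-\nu(T)})$ to~\eqref{E1}. This is $O(\mu(D))$ for $T=\emptyset$ and at most $\mu(D)n^{-\delta+o(1)}$ otherwise, which proves~\eqref{E1}. For~\eqref{E2}, add $z$ to $S$ and note that only non-empty $T$ occur.

The sum in~\eqref{E3} runs over pairs $\iota,\iota'\in\Emb_v(D)$ that agree on $V(F)$. Fix $\iota$. Let $T_1$ be the set of vertices other than $x$ that $\iota'$ maps into the image of $\iota$, and let $T_2$ be the set of remaining vertices that it maps into $W$. Note that $g\in D[T_1]$.

If the image of $\iota$ meets $W$, then summing over $\iota'$ with given $T_1,T_2$ contributes a factor of at most
\[
n^{o(1)}\mu(D)n^{-\nu(T_1\cup T_2)}\le n^{o(1)}\mu(D)/\mu(\cl(g)).
\]
Such $\iota$ contribute at most $\mu(D)n^{-\delta+o(1)}$ in total, so this case is negligible. If the image of $\iota$ avoids $W$, then each edge of $\iota'(D)$ that lies in $\iota(D)\cup S$ comes from $D[T_1]$ or $D[T_2]$. The factor is then
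\[
O\big(|W|^{|T_2|}\mu(D)n^{-\nu(T_1)-\nu(T_2)}\big)=O\big(\mu(D)/\mu(\cl(g))\big),
\]
and such $\iota$ contribute $O(\mu(D))$ in total.
\end{proof}

\subsection{Disjoint representatives}

Let $\tau(\mathcal H)$ be the smallest number of vertices that meet every edge of a hypergraph $\mathcal H$. We use a weak form of a theorem of Haxell~\cite{Hax}.

\begin{theorem}\label{thm:haxell}
Let $(\mathcal H_v)_{v\in L}$ be a finite family of $k$-graphs such that $\tau(\bigcup_{v\in I}\mathcal H_v)\ge2k|I|$ for every $I\se L$. Then one can pick an edge from each $\mathcal H_v$ so that the picked edges are pairwise disjoint.
\end{theorem}

\section{Maker's strategy}\label{sec:maker}

A \emph{tuple} is a sequence of $h$ distinct vertices of $[n]$, and its first entry is its \emph{root}. We order $V(H)$ starting with $x$ and identify tuples with injections $V(H)\to[n]$. A tuple is a \emph{copy in $G$} if it maps every edge of $H$ to an edge of $G$.

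The proof has two independent parts. The first says that Maker can keep most of the copies at every root.

\begin{lemma}\label{lem:keep}
Let $\theta=\theta(H,x)$ and $\mu=n^{h-1}p^m$. For every $\gamma>0$ there is $c>0$ such that the following holds for $b\le c/p$. Against any fixed strategy of Breaker, Maker can generate $\Gamma$ and claim $G\se\Gamma$ so that a.a.s.\ every vertex is the root of at most $\gamma\mu$ tuples that are copies in $\Gamma$ but not in $G$.
\end{lemma}

The second part is deterministic. It says that a family of tuples contains a perfect matching once it meets each member of a short list of dense families.

\begin{lemma}\label{lem:tests}
For every $h\ge2$ there are $\gamma,C>0$ such that, for all large $n$ divisible by $h$, there is a collection of pairs $(I,\cZ)$, called \emph{tests}, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item In each test, $\emptyset\ne I\se[n]$ and $\cZ$ is a family of at least $\gamma|I|n^{h-1}$ tuples rooted in $I$.
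\item For every $s$, at most $n^{Cs}$ tests have $|I|=s$.
\item If a family $\cK$ of tuples meets $\cZ$ for every test, then $[n]$ can be partitioned into members of $\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
Choose $x$ with $\theta(H,x)=\theta(H)$, and let $\gamma$ and the tests be given by Lemma~\ref{lem:tests}. For a test $(I,\cZ)$, let $X$ count the members of $\cZ$ that are copies in $\Gamma$. Then $\E X\ge\gamma|I|\mu$.

Given a tuple $\iota$ and a non-empty $F\se E(H)$, there are $O(n^{h-|V(F)|})$ tuples $\iota'$ with $\iota'(F)\se\iota(E(H))$. By Lemma~\ref{lem:closure}~(a) we have $n^{h-|V(F)|}p^{m-|F|}\le\mu n^{-\delta}$. Hence $\bar\Delta=O(\mu n^{-\delta}\E X)$, and~\eqref{eq:janson} gives
\[
\Pr[X\le\gamma|I|\mu/2]\le\exp(-\Omega(|I|n^\delta)).
\]
By (b) and the union bound, a.a.s.\ every test contains more than $\gamma|I|\mu/2$ copies in $\Gamma$.

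Let Maker play as in Lemma~\ref{lem:keep} with $\gamma/2$ in place of $\gamma$. Then a.a.s.\ every test contains a copy in $G$, and $G$ has an $H$-factor by (c).
\end{proof}

\subsection{Keeping most rooted copies (Lemma~\ref{lem:keep})}

As in~\cite{FKN,ABKNP}, Maker reveals $\Gamma$ one edge at a time. An edge is \emph{open} if it is neither revealed nor claimed by Breaker. In step $t$ she reveals an open edge $z_t$, chosen by the rule in Claim~\ref{cl:one} below. If $z_t\notin\Gamma$, she proceeds to the next step. If $z_t\in\Gamma$, she claims it and Breaker replies.

Let $L_t$ be the set of open edges that Breaker claims in this reply, with $L_t=\emptyset$ if $z_t\notin\Gamma$. We call these edges \emph{lost}. When no open edge is left, Maker reveals the lost edges, one per step, and finishes the game arbitrarily. She owns the set $G$ of all edges of $\Gamma$ that are not lost.

Assume $c\le1/4$, and let $\cE$ be the event in Lemma~\ref{lem:counts}. Let $\omega_t(z)=\omega(z)$ if $z$ has been revealed by step $t$, and $\omega_t(z)=p$ otherwise. For each pair $(v,e)\in[n]\times E(H)$, put $D=\cl(e)$ and
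\[
a_t(z)=\frac1{\mu(D)}\sum_{\iota\in\Emb_v(D),\ \iota(e)=z}\omega_t(\iota,D-e).
\]
This quantity measures the harm that the loss of $z$ would do to $v$. We suppress its dependence on $(v,e)$. Since $p\le\omega_t\le\omega$ and the $z_t$ are distinct, on $\cE$ we have
\begin{equation}\label{eq:abounds}
a_t(z)\le n^{-\delta/2}\qquad\text{and}\qquad p\sum_ta_{t-1}(z_t)\le K.
\end{equation}

\begin{claim}\label{cl:one}
Maker can choose the $z_t$ so that a.a.s.\ $p\sum_t\sum_{z\in L_t}a_{t-1}(z)\le4cK+o(1)$ for all $(v,e)$.
\end{claim}

\begin{proof}
Let $\bar a_t(z)=p\min\{n^{\delta/2}a_t(z),1\}$, and define
\[
S_t=\sum_{s\le t}\Big(\sum_{z\in L_s}\bar a_{s-1}(z)-4c\,\bar a_{s-1}(z_s)\Big),\qquad \Psi_t=\sum_{(v,e)}\exp(S_t).
\]
Maker takes $z_t$ to be an open edge maximising $W(z)=\sum_{(v,e)}\exp(S_{t-1})\bar a_{t-1}(z)$.

Both terms in the increment of $S_t$ lie in $[0,1]$, as $bp\le c$. For $\alpha,\beta\in[0,1]$ we have $\exp(\alpha-\beta)\le1+2\alpha-\beta/2$. The edges of $L_t$ were open when $z_t$ was chosen, so
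\[
\Psi_t-\Psi_{t-1}\le2\sum_{z\in L_t}W(z)-2cW(z_t)\le2W(z_t)(|L_t|-c).
\]
The conditional expectation of $|L_t|$ is at most $bp\le c$. Thus $\Psi_t$, stopped when no open edge is left, is a supermartingale with $\Psi_0=mn$. By Markov's inequality, a.a.s.\ all final values of $S_t$ are at most $\log(mn^2)$. Divide by $n^{\delta/2}$ and use~\eqref{eq:abounds}.
\end{proof}

Breaker moves after $z_t$ is revealed, so the harm he does is measured by $a_t$ and not by $a_{t-1}$. The difference is controlled by Lemma~\ref{lem:closure}~(b).

\begin{claim}\label{cl:two}
On $\cE$ we have $p\sum_t\sum_{z\in L_t}(a_t(z)-a_{t-1}(z))\le mK\sqrt{r!\,c}$ for all $(v,e)$.
\end{claim}

\begin{proof}
If $L_t\ne\emptyset$ then $\omega_t(z_t)-\omega_{t-1}(z_t)=1\le\omega(z_t)$. So the left-hand side is at most $p/\mu(D)$ times $\sum_{g\in D-e}\Sigma_g$. Here $\Sigma_g$ is the sum of $\omega(\iota,D-e)$ over all $\iota\in\Emb_v(D)$ such that $\iota(g)=z_t$ and $\iota(e)\in L_t$ for some $t$.

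Fix $g$. We have $\cl(g)\se D-e$. Put $F=\cl(g)+e$, and let $\mathcal Q$ be the set of $Q\in\Emb_v(F)$ such that $Q(g)=z_t$ and $Q(e)\in L_t$ for some $t$. Then
\[
\Sigma_g=\sum_{Q\in\mathcal Q}\omega(Q,\cl(g))\ext_D(Q).
\]
An embedding of $\cl(g)$ determines $t$, so it extends to at most $r!\,b$ members of $\mathcal Q$. Also $\omega(Q,\cl(g))\le\omega(Q,F)/p$. The Cauchy--Schwarz inequality, \eqref{E1} and \eqref{E3} now give
\[
\Sigma_g^2\le r!\,bK\mu(\cl(g))\cdot\frac{K\mu(D)^2}{p\,\mu(\cl(g))}\le\frac{r!\,cK^2\mu(D)^2}{p^2}.\qedhere
\]
\end{proof}

Let $N(v,e)$ count the $\iota\in\Emb_v(D)$ such that $\iota(D)\se\Gamma$ and $\iota(e)$ is lost.

\begin{claim}\label{cl:three}
A.a.s.\ $N(v,e)/\mu(D)\le p\sum_t\sum_{z\in L_t}a_t(z)+o(1)$ for all $(v,e)$.
\end{claim}

\begin{proof}
Let $N_t$ be $1/\mu(D)$ times the expected number, given the first $t$ steps, of $\iota\in\Emb_v(D)$ with $\iota(D)\se\Gamma$ and $\iota(e)\in L_1\cup\dots\cup L_t$. Then $N_0=0$, and after the last step $N_t=N(v,e)/\mu(D)$. The edges of $L_t$ are unrevealed after step $t$, so
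\[
N_t-N_{t-1}\le(\xi_{z_t}-p)d_t+p\sum_{z\in L_t}a_t(z),
\]
where $d_t$ is determined by the first $t-1$ steps and satisfies
\[
0\le d_t\le\frac1{\mu(D)}\sum_{g\in D}\ \sum_{\iota(g)=z_t}\omega(\iota,D-g).
\]
On $\cE$ we thus have $d_t\le mn^{-\delta/2}$ and $p\sum_td_t\le mK$.

Put $y_t=n^{\delta/4}\min\{d_t,mn^{-\delta/2}\}\le1$. Since $\E\exp((\xi_z-p)y)\le\exp(py^2)$ for $y\in[0,1]$, the process $\exp(\sum_{s\le t}((\xi_{z_s}-p)y_s-py_s^2))$ is a supermartingale. So with probability at least $1-n^{-2}$ we have $\sum_t(\xi_{z_t}-p)y_t\le2\log n+p\sum_ty_t^2$. On $\cE$ this yields
\[
\sum_t(\xi_{z_t}-p)d_t\le n^{-\delta/4}(2\log n+m^2K)=o(1).
\]
Take a union bound over $(v,e)$.
\end{proof}

The three claims show that a.a.s.\ $N(v,e)=O(\sqrt c)\,\mu(\cl(e))$ for all $(v,e)$, where the implied constant depends only on $H$. Apply Cauchy--Schwarz and~\eqref{E3} with $g=e$, $F=\cl(e)$ and $D=E(H)$. The number of $\iota\in\Emb_v(E(H))$ with $\iota(E(H))\se\Gamma$ and $\iota(e)$ lost is then at most
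\[
\big(N(v,e)\cdot K\mu(E(H))^2/\mu(\cl(e))\big)^{1/2}=O(c^{1/4})\,\mu(E(H)).
\]
Sum over $e$, and multiply by $n$ for each isolated vertex of $H$ other than $x$. At most $O(c^{1/4})\mu$ copies rooted at $v$ are missing from $G$, and Lemma~\ref{lem:keep} follows by taking $c$ small. \qed

\subsection{Passing the tests gives a perfect matching (Lemma~\ref{lem:tests})}

We use the absorbing method~\cite{RRS}. The absorbers in~\cite{LN} are chains of cliques with a duplicated vertex. Such gadgets are not available in general. For instance, duplicating a vertex of a long cycle creates a $C_4$, which Breaker can prevent. Instead we obtain an absorber from a growth argument, of the kind used for subset sums by Erd\H{o}s and Heilbronn~\cite{EH} and by Olson~\cite{Ols}.

\begin{lemma}\label{lem:absorb}
For every $h\ge2$ there is $\gamma>0$ such that, for large $n$ and every set $X\se[n]$ of size $N=\lfloor n/2\rfloor$, there is a deterministic procedure with the following properties. It asks $O(n)$ \emph{queries}. Each query is a family of at least $\gamma n^h$ tuples, and the \emph{answer} is an arbitrary member of that family. The procedure ends with disjoint sets $A,R\se X$ such that $|R|\ge n/25$ and, for every $R'\se R$ with $h\mid|R'|$, the set $A\cup R'$ can be partitioned into answers.
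\end{lemma}

We first show how this is used.

\begin{proof}[Proof of Lemma~\ref{lem:tests}]
Fix $X$, split $[n]\sm X$ into sets $W_1,W_2$ of size at least $n/5$, and put $\eps=1/(200h)$. There are three kinds of tests.
\begin{enumerate}[label=(T\arabic*)]
\item The set $I$ is $[n]$, and $\cZ$ is a query that the procedure asks after some sequence of answers.
\item The sets $I,T$ are disjoint and of size at least $\eps n/3$, and $\cZ$ consists of all tuples with root in $I$ and other vertices in $T$.
\item For some $i\in\{1,2\}$ we have $I\cap W_i=\emptyset$, $1\le|I|\le\eps n$, and $T\se W_i$ with $|T|\le2h|I|$. The family $\cZ$ consists of all tuples with root in $I$ and other vertices in $W_i\sm T$.
\end{enumerate}
There are $n^{O(n)}$ sequences of answers, so (a) and (b) hold for suitable $\gamma$ and $C$.

Suppose that $\cK$ meets every test. Run the procedure with answers from $\cK$ to obtain $A$ and $R$, and put $V'=[n]\sm(A\cup R)$. For $v\in V'$, let $\mathcal H_v$ consist of the $(h-1)$-subsets of $R$ that, together with the root $v$, form a member of $\cK$. Write $\tau(I)=\tau(\bigcup_{v\in I}\mathcal H_v)$.

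As in~\cite{LN}, we first isolate the vertices that obstruct Theorem~\ref{thm:haxell}. Let $B\se V'$ be maximal subject to $|B|\le2\eps n$ and $\tau(B)\le2h|B|$. Deleting $\tau(B)\le n/50$ vertices from $R$ leaves at least $n/50$, so (T2) forces $|B|<\eps n$. By maximality and the subadditivity of $\tau$,
\begin{equation}\label{eq:hall}
\tau(I)\ge2h|I|\quad\text{for all }I\se V'\sm B\text{ with }|I|\le\eps n.
\end{equation}

Next we cover $B$. By (T3) and two applications of Theorem~\ref{thm:haxell}, each $v\in B$ is the root of some $K_v\in\cK$ such that the sets $K_v-v$ are pairwise disjoint, lie in $W_1$ if $v\notin W_1$, and lie in $W_2$ if $v\in W_1$. Draw an arc from $v\in B$ to $u\in B$ if $u\in K_v-v$. Every in-degree is at most one, and every arc joins the two sides $B\cap W_1$ and $B\sm W_1$.

Each weak component has at most one vertex of in-degree zero. In each component select all vertices on one side, taking the side of that vertex if it exists. No arc joins two selected vertices, and every unselected vertex has a selected in-neighbour. So the tuples $K_v$ with $v$ selected are disjoint, cover $B$ and lie in $V'$.

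Using (T2), keep adding disjoint members of $\cK$ inside $V'$ until at most $\eps n$ vertices of $V'$ are uncovered. By~\eqref{eq:hall} and Theorem~\ref{thm:haxell}, these can be covered by disjoint members of $\cK$ whose other vertices lie in $R$. Let $R'$ be the unused part of $R$. Since $h$ divides $n$ and $|A|$, it divides $|R'|$. A partition of $A\cup R'$ completes the proof.
\end{proof}

It remains to describe the procedure.

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Call a set \emph{tileable} if it can be partitioned into answers. Put
\[
k=\lceil60h^2\log(2h)\rceil,\qquad \ell=\lfloor N/(4k)\rfloor,\qquad \lambda=2^{-10},\qquad \eta=(\lambda/9)^k/8.
\]

\paragraph{Stage 1: flexible blocks.}
The \emph{weight} of a family of sets $U$ is the sum of $\lambda^{|U|}$ over the family. We maintain disjoint $k$-sets $Q_1,\dots,Q_j\se X$ with union $P$, and a family $\cW$ of subsets of $X\sm P$ of weight $w\ge4^{-kj}$, such that
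\begin{equation}\label{eq:flex}
U\cup Q_1'\cup\dots\cup Q_j'\text{ is tileable whenever }U\in\cW,\ Q_i'\se Q_i\text{ and }h\mid|Q_i'|\text{ for all }i.
\end{equation}
We start with $j=0$ and $\cW=\{\emptyset\}$, and stop when $j=\ell$. In particular $w\ge2^{-N/2}$ throughout. The sets of size more than $N/4$ have total weight at most $2^N\lambda^{N/4}\le w/2$.

For a tuple $Z$ in $X\sm P$, let $g(Z)w$ be the weight of those $U\in\cW$ with $U\cap Z=\emptyset$ and $U\cup Z\notin\cW$. Suppose that at least $\eta N^h$ tuples have $g(Z)\ge\eta$. We ask for one of them, say $Z$, and add to $\cW$ all sets $U\cup Z$ with $U\in\cW$ disjoint from $Z$. This preserves~\eqref{eq:flex} and multiplies $w$ by at least $1+\eta\lambda^h$.

Otherwise $\sum_Zg(Z)\le2\eta N^h$, and we create a new block. Consider pairs $(U,Q)$, where $U\in\cW$ and $Q$ is a sequence of $k$ distinct vertices of $X\sm(P\cup U)$. Give such a pair weight $\lambda^{|U|}$. The total weight is at least $\frac12w(N/3)^k$. Call the pair \emph{bad} if $U\cup Q'\notin\cW$ for some $Q'\se Q$ with $h\mid|Q'|$.

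For a bad pair take $Q'$ minimal, and split it into a tuple $Z$ and a remainder $Q''$. Then $U'=U\cup Q''$ lies in $\cW$ and is counted by $g(Z)$. The pair can be recovered from $U'$, $Z$, the positions of $Z$ and $Q''$ in $Q$, and the $k-h$ entries of $Q$ outside $Z$. So the bad pairs have total weight at most
\[
\lambda^{-k}3^kN^{k-h}w\sum_Zg(Z)\le\tfrac14w(N/3)^k.
\]
Hence for some $Q$, the sets $U$ such that $(U,Q)$ is a pair and is not bad have weight at least $\frac143^{-k}w\ge4^{-k}w$. We put $Q_{j+1}=Q$ and keep only these sets in $\cW$. This preserves~\eqref{eq:flex}.

Since $w\le2^N$ at all times and the new blocks reduce $w$ by a factor of at most $2^{N/2}$ in total, Stage~1 ends after $O(n)$ queries. Fix any $U$ in the final family $\cW$.

\paragraph{Stage 2: linking the blocks.}
Set aside $h$ vertices in each of $Q_1,\dots,Q_\ell$. At least $N/5$ vertices of $P$ remain. For $S\se P$, let $\chi(S)\in\Z_h^\ell$ have coordinates $|S\cap Q_i|\bmod h$. Let $\mathbf e_1,\dots,\mathbf e_\ell$ be the unit vectors.

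We maintain disjoint answers $Z_1,\dots,Z_q$ among the remaining vertices, a partition of $[\ell]$ into classes, and a non-empty set $\Sigma\se\Z_h^\ell$ such that
\begin{itemize}
\item every element of $\Sigma$ equals $\chi(\bigcup_{j\in J}Z_j)$ for some $J\se[q]$, and
\item $\Sigma+\mathbf e_i-\mathbf e_{i'}=\Sigma$ whenever $i$ and $i'$ are in the same class.
\end{itemize}
Initially $q=0$, all classes are singletons and $\Sigma=\{0\}$. Let $Y$ be the set of remaining vertices not used by any $Z_j$. Put $f(y)=|(\Sigma+y)\sm\Sigma|/|\Sigma|$, and note that $f(y-y')\le f(y)+f(y')$.

If at least half of the tuples $Z$ in $Y$ have $f(\chi(Z))\ge1/(4h)$, we ask for one of them and replace $\Sigma$ by $\Sigma\cup(\Sigma+\chi(Z))$. This multiplies $|\Sigma|$ by at least $1+1/(4h)$.

Otherwise, some $h-1$ vertices of $Y$ are completed to a tuple with $f(\chi(Z))<1/(4h)$ by each vertex of a set $R\se Y$ with $|R|\ge(|Y|-h)/2$. If all blocks meeting $R$ are in one class, we stop. If not, then $d=\mathbf e_i-\mathbf e_{i'}$ satisfies $f(d)<1/(2h)$ for some $i,i'$ in different classes. At most $f(d)|\Sigma|$ cosets of $\langle d\rangle$ meet $\Sigma$ without being contained in it. We delete these cosets from $\Sigma$ and merge the two classes. Both invariants are preserved, and $|\Sigma|$ is at most halved.

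There are fewer than $\ell$ merges, so $(1+1/(4h))^q2^{-\ell}\le h^\ell$ at all times. Thus $q\le8h\ell\log(2h)$ and $hq\le N/30$. It follows that $|Y|\ge N/6$ throughout, that every query is large enough, and that we stop with $|R|\ge n/25$.

Fix $y_0\in\Sigma$ and let $P_0=Z_1\cup\dots\cup Z_q$. Choose a set $P_1$ of set-aside vertices with $\chi(P_0\cup P_1)=y_0$, and put $A=U\cup P_0\cup P_1$. Let $R'\se R$ with $h\mid|R'|$. The vector $\chi(R')$ is supported on one class and has coordinate sum zero. So $y_0+\chi(R')$ lies in $\Sigma$, and equals $\chi(\bigcup_{j\in J}Z_j)$ for some $J$. After these $Z_j$ are removed from $P_0\cup P_1\cup R'$, the number of vertices left in each block is divisible by $h$. By~\eqref{eq:flex}, $A\cup R'$ is tileable.
\end{proof}

\subsection{Gaining a logarithmic factor (Theorem~\ref{thm:log})}

Let $t=\lfloor\log^{1/3}n\rfloor$. Let $J$ be the $5$-graph with vertices $x,y,w,a_1,\dots,a_4$ and $u_i,u_i'$ for $i\in[t]$, and with the $2t$ edges
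\[
g_i=\{x,u_i,u_i',a_1,a_2\},\qquad g_i'=\{x,u_i,u_i',a_3,a_4\}.
\]
Let $H$ consist of $g_1,g_1',g_2,g_2'$ and the two further edges
\[
f=\{a_1,a_2,a_3,a_4,y\},\qquad e=\{u_1,u_2,a_1,a_3,w\}.
\]
The idea is that Maker builds a copy of $J$ and then claims $f$, which leaves about $t^2n/2$ ways to complete $H$.

Any two edges of $H$ span at least $7$ vertices, and any three of the first four span $9$. Each of $f$ and $e$ has a vertex of its own. So $|V(F)|\ge|F|+5$ whenever $|F|\ge2$, with equality for $F=E(H)$. Hence at $\theta=1$, for any choice of root, each edge that misses the root is critical in $E(H)$. Every vertex is missed by at least two edges, so $\theta(H)\le1$. Equality will follow from Theorem~\ref{thm:main}~(iii) once we show that Maker wins for $b\le n\sqrt{\log n}$.

Put $\eps=1/(10t)$ and, in this subsection only, $p=n^{-1-\eps}$. Note that $t^{O(t)}\log^{O(1)}n=o(n^\eps)$. An \emph{attempt at $v$} is the following. Maker secretly chooses a uniformly random injection $\iota\colon V(J)\to[n]$ with $\iota(x)=v$. Independently she chooses a set $\Gamma$ that contains each edge through $v$ with probability $p$, and she puts $\Gamma^\iota=\Gamma\cup\iota(E(J))$. In the \emph{first phase} she goes through the first $\lfloor n^4p\rfloor$ edges of $\Gamma^\iota$ in lexicographic order and claims those that are free. With probability $1-o(1)$ this list is all of $\Gamma^\iota$. She then claims $\iota(f)$ and afterwards $\iota(e)$, if they are free. The attempt \emph{succeeds} if she owns all edges of $\iota(H)$.

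Maker treats the vertices one by one, making $\Lambda$ attempts at each. She always treats next an untreated vertex of largest Breaker-degree. During one treatment the Breaker-degrees grow by a total of at most $\Delta=5\Lambda b(n^4p+2)$.

Consider the $j$th treated vertex. For $i\le j$, let $d_i$ be the average Breaker-degree, at the start of the $i$th treatment, of the vertices in positions $i,\dots,j$. Then $d_1=0$ and $d_{i+1}\le d_i+\Delta/(j-i)$, so $d_j\le\Delta(1+\log n)$. Thus a vertex has Breaker-degree at most $n^{4-\eps}\log^4n$ while it is treated. Also, Breaker claims $o(n^5)$ edges during all the treatments.

\begin{claim}
Given any history, an attempt succeeds with probability $1-o(1)$.
\end{claim}

\begin{proof}
Let $R$ be an edge of $H$, and let $Y(\cdot)$ assign a set of edges of $K_n^{(5)}$ to each set of edges through $v$. Let $d(z)$ count the injections $\iota'$ with $\iota'(x)=v$, $\iota'(R)=z$ and $\iota'(E(J))\se\Gamma$. Put $\mu=\E\sum_zd(z)$. By Cauchy--Schwarz,
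\begin{equation}\label{eq:plant}
\Pr[\iota(R)\in Y(\Gamma^\iota)]^2=\Big(\frac1\mu\,\E\sum_{z\in Y(\Gamma)}d(z)\Big)^2\le\E|Y(\Gamma)|\cdot\frac{\E\sum_zd(z)^2}{\mu^2}\le t^{O(t)}n^{-\nu}\,\E|Y(\Gamma)|.
\end{equation}
Here $\nu$ is the minimum of $|U|-(1+\eps)e_J(U+x)$ over all $U$ with $R-x\se U\se V(J)-x$. The last inequality follows by classifying pairs of injections by the set $U$ that the second maps into the image of the first.

Any $k\ge2$ edges of $J$ span at least $k+4$ vertices outside $\{x,y,w\}$, and $k\eps\le1/5$. It follows that $\nu=3-\eps$ if $R\in E(J)$, and $\nu\ge24/5$ if $R\in\{f,e\}$.

The first phase depends only on the set $\Gamma^\iota$, so we may also imagine it played with the input $\Gamma$. For $R\in E(J)$, let $Y$ be the set of listed edges that belong to Breaker when Maker reaches them. Whether $z$ belongs to Breaker at its place in the lexicographic order depends only on the earlier edges of $\Gamma$. So $\E|Y(\Gamma)|\le pn^{4-\eps}\log^4n$, and~\eqref{eq:plant} is $o(1)$.

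For $R\in\{f,e\}$, let $Y$ be the set of edges that Breaker claims in the first phase. Then $|Y|\le n^4$, and~\eqref{eq:plant} is again $o(1)$. The probability that $\iota(f)$ or $\iota(e)$ belonged to Breaker before the attempt is also $o(1)$.

Finally, condition on $\Gamma$, on $\iota(f)$ and on the set $\iota(E(J))$. The edge $\iota(e)$ is still uniformly distributed over at least $\binom t2(n-2t-6)$ possibilities. So Breaker's reply to $\iota(f)$ contains it with probability $O(b/(t^2n))=o(1)$.
\end{proof}

Let $(I,\cZ)$ be a test from Lemma~\ref{lem:tests}, and let $\gamma_v$ be the proportion of the tuples rooted at $v$ that lie in $\cZ$. Then $\sum_{v\in I}\gamma_v\ge\gamma|I|$. The restriction of $\iota$ to $V(H)$ is a uniformly random tuple rooted at $v$. So, given any history, an attempt at $v$ gives Maker a copy from $\cZ$ with probability at least $\gamma_v-\gamma/2$. She therefore misses $\cZ$ with probability at most $\exp(-\gamma\Lambda|I|/2)$. By the union bound she a.a.s.\ meets every test, and then she owns an $H$-factor. \qed

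\section{Breaker's strategy}\label{sec:breaker}

Following~\cite{LN}, Breaker fixes a vertex $v$ and keeps it out of every copy of $H$, using an auxiliary game that is revealed during play. Whenever Maker claims an edge in a critical role, the missing parts of all copies through it become targets for Breaker.

If an adversary could choose the targets freely, Breaker would lose logarithmic factors, as in the box game of~\cite{CE}. He loses only a constant here because the targets are determined by Maker's moves, and each move has only polynomially many options.

Consider a board with $N$ elements. A \emph{$k$-rule} assigns to every sequence of Maker's moves a multiset of $k$-element sets that are disjoint from those moves. Breaker knows the rule in advance. After each move of Maker, the sets assigned to her moves so far are announced as \emph{targets}.

\begin{theorem}\label{thm:targets}
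For all $k\in\mathbb N$ and $K,\alpha>0$ there is $C$ such that the following holds for large $N$ and every integer $q\ge N^\alpha$. If a $k$-rule announces at most $Kq^k$ targets after each move, then with bias $Cq$ Breaker can prevent Maker from ever owning all elements of an announced target.
\end{theorem}

We also need to bound the number of targets. Let $\theta=\theta(H)$ and $p=n^{-\theta}$, and let $M$ be Maker's current edge set.

\begin{lemma}\label{lem:threats}
Fix $x$ and $v$. Let $e$ be critical in $F$, let $e\in S\subsetneq F$, and put $k=|F\sm S|$. With bias $O(1/p)$, Breaker can ensure that for every edge $z$, at all times, at most $p^{-k}\log^{O(1)}n$ embeddings $\iota\in\Emb_v(F)$ satisfy $\iota(e)=z$ and $\iota(S-e)\se M$. If $e$ is strictly critical, the bound improves to $O(p^{-k})$.
\end{lemma}

\begin{proof}
For $e\in D\se S$ and $Q\in\Emb_v(D)$, let $Y_Q$ be the polynomial that counts the $\iota\in\Emb_v(F)$ with $\iota\supseteq Q$ and $\iota(S\sm D)\se\Gamma$. Condition on a set of $O(\Lambda)$ edges being present. Classify $\iota$ by the set $F'$ consisting of $D$ and those edges of $S$ that are mapped into the conditioned set. The number of choices for the vertices outside $V(F')+x$, multiplied by $p^{|S\sm F'|}$, is at most $p^{-k}n^{\phi(F)-\phi(F')}$. Therefore
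\begin{equation}\label{eq:YQ}
\E^*Y_Q=O\Big(p^{-k}\sum_{D\se F'\se S}\Lambda^{|F'\sm D|}\,n^{\phi(F)-\phi(F')}\Big).
\end{equation}
By Lemma~\ref{lem:moment}, Breaker can keep all $Y_Q(M)$ below $2\E^*Y_Q$. As $e$ is critical, $\phi(F')\ge\phi(F)$ in every term. Taking $D=\{e\}$ proves the first assertion, and also the second if all these inequalities are strict.

Otherwise, if $e$ is strictly critical, exactly one set $D$ with $e\in D\se S$ has $\phi(D)=\phi(F)$. For this $D$, \eqref{eq:YQ} gives $Y_Q(M)=O(p^{-k})$. It remains to ensure that only $O(1)$ embeddings $Q\in\Emb_v(D)$ have $Q(e)=z$ and $Q(D-e)\se M$.

There is $\zeta>0$ with $\phi(F')\ge\phi(D)+\zeta$ whenever $e\in F'\subsetneq D$. Let $P_z$ count the sequences $Q_1,\dots,Q_s$ of such embeddings, with $\Gamma$ in place of $M$, in which each $Q_i$ uses an edge other than $z$ that no earlier one uses. Given $Q_1,\dots,Q_{i-1}$, classify $Q_i$ by the set $F'\subsetneq D$ that it maps to $z$ or to earlier edges. Each class contributes a factor $O(n^{\phi(D)-\phi(F')})$, so $\E P_z=O(n^{-\zeta s})$.

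For a large constant $s$ we get $\sum_z\E P_z<p$. By Lemma~\ref{lem:beck}, Breaker can keep all $P_z(M)$ equal to zero. A maximal sequence then has fewer than $s$ members, and every other $Q$ uses only $z$ and the edges of these members. This leaves $O(1)$ possibilities for $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(ii) and (iii)]
Fix $v\in[n]$. For each $x\in V(H)$ we have $\theta\ge\theta(H,x)$, so we can choose a set $F$ and two edges that are critical in $F$. For (ii) we choose them strictly critical.

For each $x$, each of the two chosen edges $e$, and each $S$ with $e\in S\subsetneq F$, define a $k$-rule with $k=|F\sm S|$. When Maker claims $z$, the rule announces $\iota(F\sm S)$ for every $\iota\in\Emb_v(F)$ such that $\iota(e)=z$ and $\iota(F)\cap M=\iota(S)$. If the number of these exceeds the bound in Lemma~\ref{lem:threats}, it announces nothing.

For each of these boundedly many rules, Breaker follows both Lemma~\ref{lem:threats} and Theorem~\ref{thm:targets}. He takes $q=\lceil n^\theta\rceil$ for (ii) and $q=\lceil n^\theta\log^{O(1)}n\rceil$ for (iii), so his total bias is as claimed. By Lemma~\ref{lem:threats}, the bound in the rule is never exceeded.

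Suppose that Maker completes a copy of $H$ in which $v$ plays the role of $x$. Let $e$ be the chosen edge whose image she claimed first, and let $S$ be the part of $F$ whose image she owned just after that move. Then $S\ne F$, so the image of $F\sm S$ was announced as a target and later completed. This contradicts Theorem~\ref{thm:targets}. Hence $v$ lies in no copy of $H$, and Maker has no $H$-factor.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:targets}}

A \emph{loading rule} assigns to every sequence of Maker's moves a non-negative vector indexed by the board. After each move of Maker, the vector assigned to her moves so far is added to the \emph{loads} of the elements, which start at zero.

\begin{lemma}\label{lem:box}
For every $\alpha>0$ there is $R\in\mathbb N$ such that the following holds for large $N$ and every integer $q\ge N^\alpha$. Suppose that Breaker knows the loading rule, and that each of its vectors has sum at most $q$. With bias $2Rq$ he can ensure that after each of his turns every free element has load less than $2R$.
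\end{lemma}

\begin{proof}
Let $B=\lfloor\sqrt q\rfloor$ and $R=\lceil3/\alpha\rceil$, so that $B^R\ge N$. An \emph{$i$-block} is an interval of rounds of the form $(aB^i,(a+1)B^i]$ with $a\in\Z$, $a\ge0$. For each $0\le i<R$, Breaker spends $2q$ moves per round as follows.

At the start of an $(i+1)$-block $J$ he chooses a threshold $\tau(z)\in(0,1]$ for every element $z$. Say that $z$ is \emph{due} in an $i$-block $I\se J$ if the load it has received since the start of $J$ first reaches $\tau(z)$ during $I$. He chooses the thresholds so that, however Maker plays in $J$, at most $2qB^i$ elements are due in each $I$.

To see that this is possible, choose the thresholds independently and uniformly. Fix $I$, and fix Maker's moves from the start of $J$ to the end of $I$. These determine the loads. So the elements are due in $I$ independently of each other, and their expected number is at most $qB^i$. By Chernoff's inequality and the union bound, the choice fails with probability at most
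\[
B\cdot N^{B^{i+1}}\exp(-qB^i/3)<1.
\]
Breaker claims the free elements that are due in $I$ during the $B^i$ rounds that begin with the last round of $I$.

Let $z$ be free after Breaker's turn in round $t$. Let $t_i$ be the largest multiple of $B^i$ that is at most $t-B^i+1$, or $0$ if there is no positive one. Then $t=t_0\ge t_1\ge\dots\ge t_R=0$. All $i$-blocks ending by round $t_i$ have been dealt with, so $z$ was not due in any of them.

The interval $(t_{i+1},t_i]$ is a union of $i$-blocks, begins where an $(i+1)$-block begins, and is shorter than $2B^{i+1}$. It therefore consists of at most two initial segments of $(i+1)$-blocks. In each of them $z$ received load less than $1$. Summing over $i$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:targets}]
We use induction on $k$. For $k=1$, Breaker claims all targets as soon as they are announced.

Let $k\ge2$. Let each target, when it is announced, add $1/(kKq^{k-1})$ to the load of each of its elements. This is a loading rule with sums at most $q$, and Breaker follows Lemma~\ref{lem:box} for it. So whenever Maker claims an element $z$, it lies in at most $K'q^{k-1}$ earlier targets, where $K'=2RkK$.

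Define a $(k-1)$-rule as follows. When Maker claims $z$, announce $A-z$ for every earlier target $A$ in which $z$ is her first element, unless there are more than $K'q^{k-1}$ such targets. This rule depends only on Maker's moves, and the exception never occurs in the actual play. To complete an original target, Maker must complete a target of the new rule. By induction, Breaker prevents this with an additional bias of $O(q)$.
\end{proof}

\end{document}
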